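\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\ho}{ho}
\newcommand{\Vc}{\mathrm{Vec}}
\newcommand{\kk}{\mathrm{kk}}
\newcommand{\KK}{\mathbf{KK}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\MM}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\TT}{\mathcal T}

\begin{document}

\title{Equivariant Kasparov categories and $q$-deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

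\begin{abstract}
We prove that the equivariant Kasparov categories of $SU(2)$, of its $q$-deformations and of the free orthogonal quantum groups are equivalent, and similarly for $U(2)$. Actions of $SU_q(2)$ on arbitrary separable C$^*$-algebras are classified, up to equivariant $KK$-equivalence, by a C$^*$-algebra with one $KK$-endomorphism. For every compact connected Lie group $G$ we show that the subcategory of $KK^{G_q}$ generated by the trivial actions does not depend on $q$. When $\pi_1(G)$ is torsion-free, this gives a fully faithful quantization functor $KK^G\to KK^{G_q}$. The main tool is to view a tensor category as a ring in the stable $\infty$-category of $KK$-theory.
\end{abstract}

\maketitle

\section*{Introduction}

Topological invariants of the $q$-deformation $G_q$ of a compact Lie group are expected to be independent of $q$. For individual spaces this is well established. Neshveyev and Tuset~\cite{NT12} proved that the quantum homogeneous spaces with Poisson stabilizers are $KK$-equivalent to their classical counterparts. Yamashita~\cite{Y} made these equivalences equivariant for the maximal torus, which is a subgroup of both $G$ and $G_q$.

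We consider the problem of comparing the full equivariant theories: are the triangulated categories $KK^G$ and $KK^{G_q}$ equivalent? As far as we know, this has been open even for $SU(2)$. The known equivalences between Kasparov categories of compact quantum groups come from monoidal equivalences, by work of Voigt~\cite{V11}, and from Morita equivalences of tensor categories, by work of Arano, Kitamura and Kubota~\cite{AKK}. Neither connects $SU(2)$ with $SU_q(2)$, $0<q<1$. Nor is there a known procedure for deforming an arbitrary $G$-C$^*$-algebra into a $G_q$-C$^*$-algebra. The obstruction theory of Bentmann and Meyer~\cite{BM} classifies objects of equivariant bootstrap classes of small homological dimension, but it does not produce functors and does not apply outside these classes.

We solve the problem for $SU(2)$ and $U(2)$. In higher rank we solve it for the subcategory generated by the trivial actions. This subcategory is all of $KK^{G_q}$ exactly when the dual of $G_q$ has the strong Baum--Connes property, and we make no claim about that property in higher rank. The point of the proof is that, although $\Rep G_q$ depends on $q$ as a tensor category, it does not depend on $q$ as a homotopy coherent ring in $KK$-theory.

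\smallskip

The paper is organized as follows. In Section~\ref{sec:prelim} we describe crossed products in terms of module categories.

In Section~\ref{sec:rings} we attach a ring $R(\CC)$ to a C$^*$-tensor category $\CC$, using the $\infty$-category constructed by Bunke, Engel and Land~\cite{BEL}. We identify the modules over $R(\Rep G)$ with the subcategory of $KK^G$ generated by the trivial actions (Theorem~\ref{thm:modules}). The argument follows the pattern of the Morita theory of Schwede and Shipley~\cite{SS}.

In Section~\ref{sec:deform} we prove deformation invariance (Theorem~\ref{thm:deform}) and compute the resulting category (Theorem~\ref{thm:main}). The result covers twists by $3$-cocycles, and hence all compact quantum groups with the fusion rules of $SU(n)$. Interpolating over an interval of parameters is an idea taken from~\cite{NT12,NT11}, and it was used by Voigt~\cite{V19} to construct an assembly map for complex quantum groups.

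In Section~\ref{sec:free} we combine this with known cases of the Baum--Connes conjecture to get equivalences of the entire categories (Theorem~\ref{thm:rank-one}). We then classify the actions of free quantum groups up to equivariant $KK$-equivalence (Theorem~\ref{thm:classification}).

\section{Compact quantum groups and module categories}\label{sec:prelim}

Our reference for compact quantum groups and C$^*$-tensor categories is~\cite{NT13}. All C$^*$-algebras are separable and all compact quantum groups have countably many irreducible representations. A $G$-C$^*$-algebra is a C$^*$-algebra $B$ with an injective right action $\alpha\colon B\to B\otimes C(G)$ of the reduced algebra of functions. We write $\tau A$ for a C$^*$-algebra $A$ with the trivial action.

We need the following two facts.

\begin{itemize}
\item[(E1)] The category $KK^G$ is triangulated by the mapping cone triangles, and $c_0$-sums are countable coproducts in it. Every homotopy invariant, equivariantly stable and split exact functor from $G$-C$^*$-algebras to an additive category factors uniquely through $KK^G$, see~\cite[Section~4]{NV}.
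\item[(E2)] The crossed product defines a functor $KK^G\to KK$. It is right adjoint to~$\tau$, the unit of the adjunction being the map $A\to A\otimes C^*(G)$, $a\mapsto a\otimes p_0$, where $p_0$ is the projection corresponding to the trivial representation. This is the Green--Julg theorem~\cite{Ve}.
\end{itemize}

We denote by $\TT^G\subset KK^G$ the smallest triangulated subcategory that contains the objects $\tau A$ and is closed under countable coproducts.

\smallskip

Our C$^*$-categories need not have identity morphisms, direct sums or subobjects. We call a C$^*$-category $\DD$ countable if it has countably many objects and separable morphism spaces. It then has a C$^*$-algebra $A(\DD)$, the completion of the algebra of finite matrices $\bigoplus_{x,y}\DD(x,y)$.

Let $\CC$ be a C$^*$-tensor category and $S$ a countable family of its objects. Denote by $\CC_S$ the strict tensor category whose objects are the finite words in $S$, with concatenation as the tensor product, and whose morphisms are the morphisms between the corresponding tensor products in $\CC$. If $\CC$ is semisimple, we call $S$ \emph{admissible} if it contains the unit object and every simple object embeds into a word.

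Now take $\CC=\Rep G$ and an admissible family $S$. Every word is a representation $U$ on a Hilbert space $H_U$. For a $G$-C$^*$-algebra $B$, define a C$^*$-category $\MM(B)$ with the same objects as $\CC_S$ and with morphism spaces
$$
\MM(B)(U,V)=\{T\in B(H_U,H_V)\otimes B: (\iota\otimes\alpha)(T)=V_{13}^*T_{12}U_{13}\}.
$$
If $s\in\Mor(W,W')$, then $s\otimes T\in\MM(B)(W\otimes U,W'\otimes V)$. Therefore $\MM(B)$ is a strict left $\CC_S$-module category. An equivariant $*$-homomorphism induces a strict module functor that is the identity on objects.

\begin{lemma}\label{lem:crossed}
We have a natural isomorphism $A(\MM(B))\cong\K\otimes(B\rtimes G)$. For a trivial action, $\MM(\tau A)$ is the free module $\CC_S\otimes A$, and the embedding of $A$ at the empty word corresponds to the stabilization of the unit in {\rm(E2)}.
\end{lemma}

\begin{proof}
Put $H=\bigoplus_UH_U$, where $U$ runs over all words. By definition, $A(\MM(B))$ is the fixed point algebra $(\K(H)\otimes B)^G$. Since $S$ is admissible, every irreducible representation occurs in $H$ infinitely many times, so $H\cong\ell^2\otimes L^2(G)$. The first assertion follows from the standard identification $(\K(L^2(G))\otimes B)^G\cong B\rtimes G$.

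For the trivial action the defining relation says that $T\in\Mor(U,V)\otimes A$. The identity of the empty word is the projection onto an invariant vector in $H$, which gives the last assertion.
\end{proof}

\section{Tensor categories as rings in $KK$-theory}\label{sec:rings}

We use the following results of~\cite{BEL}, in the case of the trivial group.

\begin{itemize}
\item[(K1)] There is a stable $\infty$-category $\KK$ with countable colimits, and a functor $\kk$ from separable C$^*$-algebras to $\KK$, that identifies $\ho\KK$ with Kasparov's category $KK$. This functor preserves countable sums and sends the pullback squares defining mapping cones to cartesian squares.
\item[(K2)] The category $\KK$ is symmetric monoidal, the tensor product is exact in each variable, and $\kk$ is symmetric monoidal for $\otimes_{\max}$.
\item[(K3)] The functor $\kk$ extends to a symmetric monoidal functor on countable C$^*$-categories. We have $\kk(\DD)\simeq\kk(A(\DD))$, naturally for functors that are injective on objects; this comparison goes back to~\cite{Jo}.
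\end{itemize}

Since $\otimes_{\max}$ commutes with $c_0$-sums, the tensor product on $\KK$ preserves countable colimits in each variable. Hence, for an associative algebra $R$ in $\KK$, the $\infty$-category $\Mod_R$ of left $R$-modules is stable and has countable colimits. The forgetful functor $\Mod_R\to\KK$ is exact, preserves countable colimits, detects equivalences, and has the left adjoint $R\otimes-$. Every module is the geometric realization of a simplicial object consisting of free modules. See~\cite[Chapter~4]{Lu} for these facts.

A countable strict C$^*$-tensor category is an algebra in the category of C$^*$-categories. So by (K3) we get an algebra
$$
R_S(\CC)=\kk(\CC_S)
$$
in $\KK$, and every countable strict $\CC_S$-module category defines an $R_S(\CC)$-module. A unitary tensor functor $\Phi\colon\CC\to\DD$ induces a strict tensor functor $\CC_S\to\DD_{\Phi S}$, which is the identity on words and is defined on morphisms by conjugating with the tensor structure of $\Phi$. It therefore induces a morphism of algebras $R_S(\CC)\to R_{\Phi S}(\DD)$.

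\begin{lemma}\label{lem:fusion}
Assume $\CC$ and $\DD$ are semisimple C$^*$-tensor categories with countably many simple objects.
\begin{itemize}
\item[(i)] For admissible $S$, the algebra $R(\CC)=R_S(\CC)$ does not depend on $S$ up to equivalence. As an object of $\KK$ it is a sum of copies of $\C$ indexed by the simple objects, and its $K_0$-group is the fusion ring.
\item[(ii)] A unitary tensor functor $\CC\to\DD$ that induces an isomorphism of the fusion rings induces an equivalence of algebras $R(\CC)\simeq R(\DD)$.
\end{itemize}
\end{lemma}

\begin{proof}
The algebra $A(\CC_S)$ is a $c_0$-sum of algebras of compact operators, one for each simple object. A $KK$-morphism between two such algebras is invertible as soon as it is invertible on $K_0$. To prove (i), apply this to the inclusion of two admissible families into their union. To prove (ii), apply it to $R_S(\CC)\to R_{S'}(\DD)$, where $S'$ is an admissible family containing $\Phi S$.
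\end{proof}

\begin{theorem}\label{thm:modules}
Let $G$ be a compact quantum group and $R=R(\Rep G)$. Then $B\mapsto\kk(\MM(B))$ defines a triangulated functor
$$
F_G\colon KK^G\to\ho\Mod_R
$$
that preserves countable coproducts. The object of $KK$ underlying $F_G(B)$ is $B\rtimes G$, and $F_G(\tau A)\cong R\otimes A$. The map
\begin{equation}\label{eq:ff}
KK^G(B',B)\to\Hom(F_G(B'),F_G(B))
\end{equation}
is bijective for all $B'\in\TT^G$ and all $B$. The restriction of $F_G$ to $\TT^G$ is an equivalence $\TT^G\simeq\ho\Mod_R$.
\end{theorem}

\begin{proof}
We have a functor $F=\kk\circ\MM$ from $G$-C$^*$-algebras to $\Mod_R$. By Lemma~\ref{lem:crossed}, its composition with the forgetful functor is naturally equivalent to $B\mapsto\kk(B\rtimes G)$. Homotopy invariance, stability, split exactness and preservation of countable sums all say that certain canonical maps are equivalences. These maps are equivalences for the crossed product functor, and the forgetful functor detects equivalences. So $F$ has all four properties, and by (E1) it induces a functor $F_G$ on $KK^G$.

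For an equivariant $*$-homomorphism $f\colon B\to C$, consider the pullback square
$$
\begin{matrix}
C_f&\longrightarrow&C_0((0,1],C)\\
\downarrow&&\downarrow\\
B&\longrightarrow&C.
\end{matrix}
$$
Its crossed product is the corresponding square for $f\rtimes G$. By (K1) it follows that $F$ sends it to a cartesian square, whose upper right corner is zero. Taking $B=0$, we get a natural equivalence between $F(C_0(0,1)\otimes C)$ and the loop object of $F(C)$. It is natural with respect to $KK^G$-morphisms as well, by (E1) applied to the category of arrows. For general $B$ we see that mapping cone triangles go to exact triangles. Thus $F_G$ is triangulated.

Next, Lemma~\ref{lem:crossed} and (K3) give $F_G(\tau A)\cong R\otimes A$. For $B'=\tau A$ the map~\eqref{eq:ff} therefore becomes a map
$$
KK^G(\tau A,B)\to\Hom(R\otimes A,F_G(B))=KK(A,B\rtimes G).
$$
It is natural in $B$, and by Lemma~\ref{lem:crossed} it sends the identity of $\tau A$ to the unit in (E2). By the Yoneda lemma it is the Green--Julg isomorphism. The objects $B'$ for which~\eqref{eq:ff} is bijective for all $B$ form a triangulated subcategory closed under countable coproducts. Hence this subcategory contains $\TT^G$.

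It follows that the essential image of $\TT^G$ is a triangulated subcategory closed under countable coproducts. It contains all free modules. Now, a geometric realization is the sequential colimit of its skeleta, each of which is built from the terms of the simplicial object by finite colimits. A sequential colimit is the cone of a map between countable coproducts. Therefore the image contains every module.
\end{proof}

For a countable monoid $\Lambda$, let $\Vc_\Lambda$ be the tensor category of finite dimensional $\Lambda$-graded Hilbert spaces, and put
$$
KK[\Lambda]=\ho\Mod_{R(\Vc_\Lambda)}.
$$
The algebra $R(\Vc_\Lambda)$ is the monoid algebra of $\Lambda$, so one should think of $KK[\Lambda]$ as the category of C$^*$-algebras with a homotopy coherent action of $\Lambda$ by $KK$-endomorphisms. Lemma~\ref{lem:fusion} and Theorem~\ref{thm:modules} give the following criterion.

\begin{corollary}\label{cor:monoid}
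Assume there is a unitary tensor functor $\Vc_\Lambda\to\Rep G$ that maps $\Z[\Lambda]$ isomorphically onto the representation ring of $G$. Then $\TT^G\simeq KK[\Lambda]$.
\end{corollary}

\section{Deformation invariance}\label{sec:deform}

In this section $G$ is a compact connected Lie group with maximal torus $T$, weight lattice $X$, root lattice $Q$ and set of dominant weights $X_+$. For $0<q\le1$, the representations of $G_q$ are the finite dimensional Hilbert spaces with a unitary action of $T$ and compatible operators $E_i$, $F_i$ satisfying the Drinfeld--Jimbo relations, see~\cite[Section~2.4]{NT13}. We have $G_1=G$. The irreducible representations $V^q_\lambda$, $\lambda\in X_+$, have the classical characters.

The category $\Rep G_q$ is graded by $X/Q$. For a normalized cocycle $\omega\in Z^3(X/Q;\T)$, denote by $(\Rep G_q)^\omega$ the category obtained by multiplying the associativity morphisms of homogeneous objects by the values of $\omega$.

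\begin{lemma}\label{lem:bundle}
Let $I$ be a compact interval and $(H_x)_x$ a countable family of finite dimensional Hilbert spaces. Assume we are given C$^*$-categories $\DD_t$, $t\in I$, such that, for all $x$ and $y$, the spaces $\DD_t(x,y)\subset B(H_x,H_y)$ form a vector subbundle over $I$. Let $\DD_I$ be the category of continuous sections. Then the evaluation $\kk(\DD_I)\to\kk(\DD_t)$ is an equivalence for every~$t$.
\end{lemma}

\begin{proof}
Assume first that there are finitely many objects. Then $A(\DD_I)$ is the section algebra of a continuous field of C$^*$-algebras of constant finite dimension. Since finite dimensional C$^*$-algebras are semiprojective, the identity map of a fiber lifts to a $*$-homomorphism into the sections over a neighbourhood. This homomorphism is injective in the nearby fibers, hence bijective. So the field is locally trivial, and therefore trivial over~$I$. In particular, the evaluation is an isomorphism in $K$-theory.

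In general both $A(\DD_I)$ and $A(\DD_t)$ are inductive limits of such algebras. So they lie in the bootstrap class, and the evaluation is again an isomorphism in $K$-theory. The Universal Coefficient Theorem gives the result.
\end{proof}

\begin{theorem}\label{thm:deform}
For all $q\in(0,1]$ and $\omega$, we have an equivalence of algebras
$$
R((\Rep G_q)^\omega)\simeq R((\Rep G)^\omega).
$$
Consequently, there is an equivalence of triangulated categories $\TT^{G_q}\simeq\TT^G$ that commutes with the trivial action functors and with the crossed product functors.
\end{theorem}

\begin{proof}
Put $I=[q,1]$. We can realize the representations $V^t_\lambda$, $t\in I$, on one Hilbert space, with a fixed action of $T$ and with $E_i$ and $F_i$ depending continuously on $t$, cf.~\cite[Section~1]{NT11}. Indeed, each weight space is spanned by the monomials in the $F_i$ applied to a highest weight vector. The Gram matrix of these vectors is continuous in $t$ and has constant rank. So the weight spaces form Hermitian vector bundles over $I$, on which the generators act continuously, and we trivialize these bundles.

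The coproduct is given by formulas that are continuous in $t$, so the generators act continuously on all tensor products as well. For two words $U$ and $V$ in the dominant weights, $\Mor_{G_t}(U,V)$ is therefore the kernel of a continuous family of linear maps. Its dimension does not depend on $t$, since the fusion rules do not. Hence these spaces form a vector bundle.

The categories of continuous sections form a C$^*$-tensor category $\CC_I$, whose objects are the words and in which we twist the associativity morphisms by $\omega$. The evaluations are unitary tensor functors $\CC_I\to(\Rep G_t)^\omega$. Let $R_I=R_{X_+}(\CC_I)$. We get morphisms of algebras
\begin{equation}\label{eq:zigzag}
R((\Rep G)^\omega)\longleftarrow R_I\longrightarrow R((\Rep G_q)^\omega).
\end{equation}
The twist does not affect the underlying C$^*$-categories, so both morphisms are equivalences by Lemma~\ref{lem:bundle}.

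Restriction of scalars along an equivalence of algebras is an equivalence of the module categories, and it commutes with the forgetful functors and with the free module functors. The last assertion now follows from Theorem~\ref{thm:modules}, for $\omega=1$.
\end{proof}

For the rest of the section we assume that $\pi_1(G)$ is torsion-free, that is, the commutator subgroup $G'$ is simply connected. Let $r$ be the rank of $G'$ and $s$ the dimension of $G/G'$. By a result of Meyer and Nest~\cite[Section~3]{MN}, we then have
\begin{equation}\label{eq:Hodgkin}
\TT^G=KK^G.
\end{equation}

\begin{theorem}\label{thm:main}
Assume $H$ is a compact quantum group such that $\Rep H$ is unitarily monoidally equivalent to $(\Rep G_q)^\omega$, where $0<q\le1$ and the pullback of $\omega$ to $X$ is a coboundary. Then
$$
\TT^H\simeq KK[\Z_+^r\times\Z^s]\simeq KK^G.
$$
The resulting fully faithful functor $\mathcal Q\colon KK^G\to KK^H$ has a triangulated right adjoint~$\mathcal P$, and we have natural $KK$-equivalences
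$$
\mathcal Q(A)\rtimes H\simeq A\rtimes G,\qquad \mathcal P(B)\rtimes G\simeq B\rtimes H.
$$
\end{theorem}

\begin{proof}
Choose $\varpi_1,\dots,\varpi_r\in X_+$ restricting to the fundamental weights of $G'$. Every $\lambda\in X_+$ has a unique expression $\lambda=\chi+\sum_in_i\varpi_i$, where $\chi$ is a character of $G$ and $n_i\in\Z_+$. Thus $X_+\cong\Z_+^r\times\Z^s$. Put
$$
\Phi(\lambda)=\C_\chi\otimes V_{\varpi_1}^{\otimes n_1}\otimes\dots\otimes V_{\varpi_r}^{\otimes n_r}\in\Rep G.
$$
Define unitaries $\Phi(\lambda)\otimes\Phi(\mu)\to\Phi(\lambda+\mu)$ by multiplying the one-dimensional factors and shuffling the other ones, keeping the order of the factors of the same type. For three weights, both ways of composing these maps give the order preserving shuffle. So we get a unitary tensor functor $\Vc_{X_+}\to\Rep G$.

The representation $\Phi(\lambda)$ is homogeneous of degree $\lambda+Q$. By assumption, the pullback of $\omega$ to $X$ is the coboundary of a normalized $\T$-valued $2$-cochain. Multiplying the above unitaries by this cochain or its inverse, according to the convention for coboundaries, we get a unitary tensor functor $\Vc_{X_+}\to(\Rep G)^\omega$.

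Now, $\Phi(\lambda)$ is the sum of $V_\lambda$ and of representations with lower highest weights, and there are only finitely many dominant weights below $\lambda$. Hence $\Phi$ induces an isomorphism of the fusion rings. Lemma~\ref{lem:fusion} and Theorem~\ref{thm:deform} give
$$
R(\Vc_{X_+})\simeq R((\Rep G)^\omega)\simeq R((\Rep G_q)^\omega)\simeq R(\Rep H).
$$
By Theorem~\ref{thm:modules}, we get $\TT^H\simeq KK[X_+]$. The case $H=G$, together with~\eqref{eq:Hodgkin}, shows that $F_G\colon KK^G\to KK[X_+]$ is an equivalence.

Identifying the module categories, we put $\mathcal P=F_G^{-1}F_H$ and $\mathcal Q=(F_H|_{\TT^H})^{-1}F_G$. The adjunction is given by~\eqref{eq:ff}. The formulas for the crossed products are obtained by passing to the underlying objects of the modules.
\end{proof}

In particular, the triangulated category $KK^G$ depends only on $r$ and $s$. For example, it is the same for $SU(3)$ and $G_2$.

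The condition on $\omega$ always holds when $G$ is simple and simply connected. Indeed, $X/Q$ is then generated by at most two elements, so the map $X\to X/Q$ factors through~$\Z^2$, while $H^3(\Z^2;\T)=0$. By the theorem of Kazhdan and Wenzl~\cite{KW}, in the C$^*$-version proved by Jordans~\cite{Jor}, every rigid C$^*$-tensor category with the fusion rules of $SU(n)$ is unitarily monoidally equivalent to $(\Rep SU_q(n))^\omega$ for some $0<q\le1$ and $\omega$. We get the following.

\begin{corollary}
If a compact quantum group $H$ has the fusion rules of $SU(n)$, then $\TT^H\simeq KK^{SU(n)}$.
\end{corollary}

For $H=G_q$ we take $\mathcal P$ and $\mathcal Q$ to be defined directly by~\eqref{eq:zigzag}. Let us check that $\mathcal P$ does the expected thing on homogeneous spaces.

\begin{proposition}\label{prop:homogeneous}
Let $K\subset G$ be a closed subgroup of $T$ or a standard Levi subgroup, and let $K_q\subset G_q$ be the corresponding quantum subgroup. Then
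$$
\mathcal P(C(K_q\backslash G_q))\cong C(K\backslash G)\quad\text{in}\quad KK^G.
$$
\end{proposition}

\begin{proof}
The map $a\mapsto V^*(a\otimes1)U$ identifies $\Mor_{K_t}(U,V)$ with $\MM(C(K_t\backslash G_t))(U,V)$, and under this identification the module structure is the tensor product of operators. The spaces $\Mor_{K_t}(U,V)$ are kernels of a continuous family of linear maps. They have constant dimension, since the branching rules are classical. So their sections form a module category over $\CC_I$, and hence define an $R_I$-module. By Lemma~\ref{lem:bundle}, the evaluations identify this module with the restrictions along~\eqref{eq:zigzag} of both $F_G(C(K\backslash G))$ and $F_{G_q}(C(K_q\backslash G_q))$.
\end{proof}

\section{Rank one and free quantum groups}\label{sec:free}

By Baaj--Skandalis duality, the equality $\TT^H=KK^H$ is the strong Baum--Connes property for the dual of $H$, in its torsion-free form. It is preserved by monoidal equivalence~\cite{V11}, and it is known in the following cases:
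\begin{itemize}
\item $SU_q(2)$, $0<|q|<1$, and the free orthogonal quantum groups $O_F^+$, where $F\bar F=\pm1$ and $F$ has size at least $3$, by Voigt~\cite{V11};
\item the free unitary quantum groups $U_F^+$, where $F$ has size at least $2$, by Vergnioux and Voigt~\cite{VV};
\item $U_q(2)$, $0<q<1$, by Habbestad and Neshveyev~\cite[Appendix~A]{HN}.
\end{itemize}
We also consider Mrozinski's quantum groups $\tilde O_P^+$, which preserve a Temperley--Lieb polynomial $P$ up to a phase. Each of them is unitarily monoidally equivalent to $U_q(2)$ for some $0<q\le1$, see~\cite{Mr} and~\cite[Section~2]{HN}.

Denote by $\Lambda_n$ the free monoid on $n$ generators, so that $\Lambda_1=\Z_+$.

\begin{theorem}\label{thm:rank-one}
For the quantum groups listed above we have equivalences of triangulated categories
\begin{gather*}
KK^{SU(2)}\simeq KK^{SU_q(2)}\simeq KK^{O_F^+}\simeq KK[\Z_+],\\
KK^{U(2)}\simeq KK^{U_q(2)}\simeq KK^{\tilde O_P^+}\simeq KK[\Z_+\times\Z],\\
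KK^{U_F^+}\simeq KK[\Lambda_2].
\end{gather*}
They commute with the trivial action functors and with the crossed product functors.
\end{theorem}

\begin{proof}
The second line follows from Theorem~\ref{thm:main}. For $SU(2)$, $SU_q(2)$ and $O_F^+$, the representation ring is the polynomial ring generated by the fundamental representation~$U$. For $U_F^+$ it is the free associative ring generated by $U$ and $\bar U$, see~\cite{Ba}. Sending a word to the corresponding tensor product, we get a tensor functor as in Corollary~\ref{cor:monoid}. This gives the first and the third lines.
\end{proof}

By Proposition~\ref{prop:homogeneous}, for $0<q<1$ the equivalence $KK^{SU(2)}\simeq KK^{SU_q(2)}$ defined by $\mathcal Q$ sends $C(SU(2))$ to $C(SU_q(2))$, and $C(S^2)$ to the standard Podle\'s sphere.

\smallskip

In the free case the category can be described without any reference to homotopy coherence. For a $G$-C$^*$-algebra $B$, a representation $U$ acts on $\MM(B)$ by $T\mapsto1\otimes T$. By Lemma~\ref{lem:crossed} this defines a class
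$$
\xi_U(B)\in KK(B\rtimes G,B\rtimes G),
$$
which is the action of $[U]\in K_0(R(\Rep G))$ on the module $F_G(B)$.

\begin{theorem}\label{thm:classification}
Assume $G$ is a compact quantum group such that $\TT^G=KK^G$ and the representation ring is the free associative ring generated by the classes of representations $U_1,\dots,U_n$. For $G$-C$^*$-algebras $B$ and $B'$, put $D=B\rtimes G$, $D'=B'\rtimes G$, $\xi_i=\xi_{U_i}(B)$ and $\xi_i'=\xi_{U_i}(B')$. Then the following holds.
\begin{itemize}
\item[(i)] There is an exact sequence
$$
\begin{matrix}
KK^G_0(B,B')&\to&KK_0(D,D')&\xrightarrow{\ \partial\ }&KK_0(D,D')^n\\
\uparrow&&&&\downarrow\\
KK_1(D,D')^n&\xleftarrow{\ \partial\ }&KK_1(D,D')&\leftarrow&KK^G_1(B,B'),
\end{matrix}
$$
where $\partial(f)=(\xi_i'\circ f-f\circ\xi_i)_i$.
\item[(ii)] The algebras $B$ and $B'$ are $KK^G$-equivalent if and only if there is an invertible $f\in KK(D,D')$ such that $\xi_i'\circ f=f\circ\xi_i$ for all $i$.
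\item[(iii)] Every separable C$^*$-algebra $D$ with arbitrary elements $\xi_1,\dots,\xi_n\in KK(D,D)$ arises, up to $KK$-equivalence, from a $G$-C$^*$-algebra.
\end{itemize}
\end{theorem}

\begin{proof}
Write $R=R(\Rep G)$ and $x_i=[U_i]\in K_0(R)$. By Theorem~\ref{thm:modules} we may work in $\ho\Mod_R$. The words $w\in\Lambda_n$ in the $x_i$ form a basis of $K_0(R)$. By Lemma~\ref{lem:fusion}, for any $D$ we therefore have $R\otimes D\cong\bigoplus_wD$ in $KK$. Let $j_w\colon D\to R\otimes D$ be the embeddings of the summands, and denote the empty word by $e$.

Given an arbitrary tuple $(D,\xi_1,\dots,\xi_n)$, let
$$
d\colon\bigoplus_{i=1}^nR\otimes D\to R\otimes D
$$
be the morphism of modules whose $i$th component corresponds, by adjunction, to $j_{x_i}-j_e\xi_i$. On the summand indexed by $(i,w)$, the underlying morphism in $KK$ is $j_{wx_i}-j_w\xi_i$.

The pairs $(i,w)$ are in bijection with the nonempty words $wx_i$. So $(d,j_e)$ can be viewed as an endomorphism of $\bigoplus_wD$. It has the form $1-N$, where $N$ decreases the length of words. It is invertible, since the series $\sum_kN^k$ is finite on every summand.

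It follows that $j_e$ identifies $D$ with the underlying object of the cone $M(D,\xi)$ of~$d$. The element $x_i$ takes $j_e$ to $j_{x_i}$, which becomes equal to $j_e\xi_i$ in the cone. Hence $x_i$ acts on $M(D,\xi)$ by $\xi_i$. This proves (iii).

Now let $(D,\xi)$ be the tuple defined by $B$, and let $m\colon R\otimes D\to F_G(B)$ be the action map. By adjunction, $m\circ d=0$. So $m$ factors through a morphism $M(D,\xi)\to F_G(B)$. Since $m\circ j_e$ is the identity, this morphism is invertible in $KK$, and hence in $\ho\Mod_R$. Thus we have an exact triangle
$$
\bigoplus_{i=1}^nR\otimes D\xrightarrow{\ d\ }R\otimes D\xrightarrow{\ m\ }F_G(B)\to.
$$
Applying $\Hom(-,F_G(B'))$ and using that $\Hom(R\otimes D,F_G(B'))=KK(D,D')$, we get~(i). The first map in the sequence is the crossed product functor.

Finally, by (i), an element $f$ with $\partial(f)=0$ lifts to a morphism $F_G(B)\to F_G(B')$. The lift is invertible if and only if $f$ is. Conversely, the crossed product of any element of $KK^G(B,B')$ lies in the kernel of $\partial$. This proves (ii).
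\end{proof}

The theorem applies with $n=1$ to $SU(2)$, $SU_q(2)$ and $O_F^+$, and with $n=2$ to $U_F^+$. Note that neither nuclearity nor the Universal Coefficient Theorem is assumed.

Gabe and Szab\'o~\cite{GS} proved that two amenable, isometrically shift-absorbing actions of a second countable locally compact group on stable Kirchberg algebras are cocycle conjugate if and only if they are equivariantly $KK$-equivalent. Actions of compact groups are amenable, so Theorem~\ref{thm:classification} reduces their invariant for $SU(2)$ to nonequivariant data.

\begin{corollary}
Two isometrically shift-absorbing actions of $SU(2)$ on stable Kirchberg algebras are cocycle conjugate if and only if there is a $KK$-equivalence between the crossed products that intertwines the classes $\xi_U$ of the fundamental representation.
\end{corollary}

\begin{remark}
In the setting of Theorem~\ref{thm:main}, the kernel of $\mathcal P$ consists of the algebras $B$ such that $B\rtimes H$ is $KK$-equivalent to zero. The functor $\mathcal Q$ is an equivalence if and only if this kernel vanishes. Therefore any difference between $KK^G$ and $KK^{G_q}$ in higher rank is confined to the actions that the crossed product does not detect.
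\end{remark}

\end{document}
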